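\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fait}[lem]{Fact}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\o}{^\circ}
\newcommand{\Ur}[1]{U_{\infty,#1}}

\title{A transitivity theorem for groups of finite Morley rank\\ with solvable local subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the hypothesis on centralizers from the Uniqueness Theorem of Deloro and Jaligot.
In a locally$\o$ solvable$\o$ group of finite Morley rank, the Sylow $(\infty,r)$-subgroups
through any nontrivial element or subgroup form a single orbit under its connected centralizer.
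When this centralizer is solvable we determine the orbit, and so obtain a necessary and
sufficient condition for uniqueness. We deduce a form of Jaligot's Lemma for arbitrary Borel
subgroups, and conjugacy theorems for Carter and Sylow subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}

A group of finite Morley rank is {\em locally$\o$ solvable$\o$} if $N\o(A)$ is solvable
whenever $A$ is a nontrivial definable connected abelian subgroup. These groups, also called
$N\o_\circ$-groups, are the analogs of Thompson's $N$-groups, and they include the minimal
connected simple groups. The Algebraicity Conjecture, which is still open \cite{Tent}, predicts
that the connected nonsolvable ones are ${\rm PSL}_2$ and ${\rm SL}_2$.

Their local analysis rests on the Uniqueness Theorem of Deloro and Jaligot
\cite[Theorem 4.1]{DJ}. Let $\tilde p=(p,r)$ be a unipotence parameter with $r>0$, and $U_1$ a
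nontrivial $\tilde p$-subgroup. The theorem says that $U_1$ lies in only one Sylow
$\tilde p$-subgroup, provided that some nonempty subset $X$ of $U_1$ satisfies
$d_p(C\o(X))\leq r$. For $p$ prime the proviso is void. For $p=\infty$ it forbids any subgroup
of unipotence degree larger than $r$ in $C\o(X)$, and the theorem is silent when there is one.

Uniqueness can then really fail, as we shall see in Section \ref{SectMain}. We show that the
subgroups of larger degree account for the failure exactly. Call a definable group
{\em $r$-heavy} if it is solvable, torsion-free, and has no nontrivial $(\infty,t)$-subgroup
with $t\leq r$. Every connected solvable group $M$ has a largest $r$-heavy subgroup $O_r(M)$.

\begin{theo}\label{TheoA}
Let $G$ be a locally$\o$ solvable$\o$ group of finite Morley rank, $0<r<\infty$, $U$ a Sylow
$(\infty,r)$-subgroup, and $X$ any subset of $U$ containing a nontrivial element.
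\begin{itemize}
\item[$(1)$] $C\o(X)$ is transitive on the Sylow $(\infty,r)$-subgroups containing $X$.
\item[$(2)$] Suppose $C\o(X)$ is solvable, as it is whenever $X$ generates an infinite group.
Then $O_r(C\o(X))$ is already transitive, and the stabilizer of $U$ in it is $O_r(C\o(U))$. In
particular, $U$ is the only Sylow $(\infty,r)$-subgroup containing $X$ if and only if every
$r$-heavy subgroup centralizing $X$ centralizes $U$.
\end{itemize}
\end{theo}

The Uniqueness Theorem is mostly applied to Borel subgroups, for which we obtain the following.

\begin{theo}\label{TheoB}
Let $G$ be a locally$\o$ solvable$\o$ group of finite Morley rank, $X$ a subset such that
$M=C\o(X)$ is solvable, and ${\cal B}$ the set of Borel subgroups $B$ with $X\subseteq F(B)$.
\begin{itemize}
\item[$(1)$] At most one member of $\cal B$ contains $M$.
\end{itemize}
Suppose that some $B\in{\cal B}$ does not contain $M$, and let $s=d(B)$. Then $0<s<\infty$, and
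$W=O_s(M)$ is nontrivial and nilpotent. Moreover:
\begin{itemize}
\item[$(2)$] $M=W\rtimes(M\cap B)$, and $W$ is simply transitive on the members of $\cal B$
which do not contain $M$.
\item[$(3)$] If $B_0\in{\cal B}$ contains $M$, then $B_0=N\o(W)=W\rtimes(B_0\cap B)$.
\item[$(4)$] $G$ interprets two fields $K$ and $L$ of characteristic $0$ such that $K_+$ embeds
definably in $L^\times$.
\end{itemize}
\end{theo}

Thus, unless fields as in $(4)$ are present, the Fitting subgroups of distinct Borel subgroups
meet in a finite group. Finally we consider the case $X=\{1\}$ left out of Theorem \ref{TheoA}.

\begin{theo}\label{TheoC}
In a locally$\o$ solvable$\o$ group of finite Morley rank, the Carter subgroups of unbounded
exponent are conjugate. For $0<r<\infty$, so are the Sylow $(\infty,r)$-subgroups which do not
lie in the derived subgroup of any Borel subgroup.
\end{theo}

For $r=0$, transitivity is just Cherlin's conjugacy of maximal decent tori \cite{Che05},
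applied in $C\o(X)$. For $p$-unipotent subgroups we prove it in Proposition \ref{PropP},
outside one pathological configuration. Two stronger statements are {\em not} proved here: the
conjugacy of all Sylow $(\infty,r)$-subgroups, and the impossibility of the situation of
Theorem \ref{TheoB} $(2)$--$(4)$. In particular we do not know whether fields as in $(4)$ exist.

\medskip
\noindent
{\em Historical remarks.}
Jaligot's Lemma, on the disjointness of Fitting subgroups of Borel subgroups, was proved for
tame minimal connected simple groups in \cite{CJ04}. Without tameness, Burdges analyzed the
{\em maximal} pairs of Borel subgroups violating it \cite{Bur07}. His analysis was carried over
to the present class in \cite[\S4.3]{DJ}, and is used together with the Uniqueness Theorem in
\cite{DJ16}. Parts $(1)$--$(3)$ of Theorem \ref{TheoB} are closest to
\cite[Theorem 4.3]{Bur07}, which concerns pairs with a nonabelian intersection. We assume
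neither maximality nor noncommutativity, and we do not use that analysis. Fields as in $(4)$
are implicit in the hypothetical examples of \cite[\S3.1]{Bur07}, and a restriction on fields of
a similar kind underlies Fr\'econ's subtame groups \cite{Fre09}.

Fr\'econ proved the conjugacy of Carter subgroups in minimal counterexamples to the
Algebraicity Conjecture \cite{Fre08}. It is remarked in \cite[\S5.4]{DJ} that his proof applies
to locally$\o$ solvable$\o$ groups with no nontrivial $p$-unipotent subgroup for any prime $p$.
Our proof allows such subgroups. The idea of replacing a nongenerous Carter subgroup by a
larger generous set is, to our knowledge, Fr\'econ's. Sylow $(\infty,r)$-subgroups were
compared with Carter subgroups and derived subgroups of Borel subgroups in \cite{ABF}, as part
of a study of minimal connected simple groups with a nontrivial Weyl group. The induction in
Section \ref{SectMain} follows a scheme familiar from Thompson's Transitivity Theorem
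\cite{BG94} and Alperin's work on fusion \cite{Alp67}.

\medskip
\noindent
{\em Organization of the paper.}
Section \ref{SectBack} recalls unipotence theory and introduces heavy subgroups, and Section
\ref{SectLoc} gathers what we need about local solvability. Section \ref{SectAnal} proves
Theorem \ref{TheoA} $(2)$ and Theorem \ref{TheoB}. Section \ref{SectConj} proves Theorem
\ref{TheoC}, and then Theorem \ref{TheoA} $(1)$ in full.

\medskip
\noindent
{\em Notations and background.}
All groups have finite Morley rank, and \cite{BN} is our general reference. Zilber's generation
lemma and the lifting of torsion are used without mention. The latter implies that a
torsion-free group is connected and has torsion-free definable quotients. We write $H(X)$ for
the definable hull of $X$, and $F(M)$ for the Fitting subgroup of $M$. A {\em Borel} subgroup
is a maximal definable connected solvable subgroup. A {\em Carter} subgroup is a definable
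connected nilpotent subgroup $Q$ with $N\o(Q)=Q$; it is {\em generous} if the union of its
conjugates is generic. Numbers in \cite{DJ} refer to the arXiv version of February 2008.

\section{Background}\label{SectBack}

\subsection{Unipotence theory}

The theory is due to Burdges \cite{Bur06}, and we follow the conventions of \cite{FJ08,DJ}. A
{\em $\tilde p$-group} is a definable connected nilpotent group of one of the following kinds.
\begin{itemize}
\item For $\tilde p=(p,\infty)$ with $p$ prime: a $p$-group of bounded exponent, also called
{\em $p$-unipotent}.
\item For $\tilde p=(\infty,0)$: a decent torus, that is, the definable hull of a divisible
abelian torsion group.
\item For $\tilde p=(\infty,r)$ with $0<r<\infty$: a group generated by indecomposable definable
abelian subgroups, each of which is torsion-free of rank $r$ modulo its maximal proper
definable connected subgroup.
\end{itemize}
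A {\em Sylow} $\tilde p$-subgroup is a maximal $\tilde p$-subgroup. A $\tilde p$-group is
{\em homogeneous} if all its definable connected subgroups are $\tilde p$-groups. In general an
$(\infty,r)$-group may contain torsion, and subgroups of other degrees.

The $\tilde p$-subgroups of $M$ generate $U_{\tilde p}(M)$, which we write $U_p(M)$ or
$\Ur{r}(M)$. For $N$ nilpotent we put $N_r=\Ur{r}(N)$, and we put $F_r(M)=\Ur{r}(F(M))$. We let
$d(M)=\infty$ if $U_p(M)\neq1$ for some prime $p$. Otherwise $d(M)$ is the largest $r$ with
$\Ur{r}(M)\neq1$, or $-1$ if $M$ is finite.

\begin{fait}\label{FNilp}
{\bf (\cite[Facts 2.5--2.7]{DJ}, \cite[\S1]{Bur07})}
Let $N$ be nilpotent.
\begin{itemize}
\item[$(1)$] $N$ is generated by its $p$-subgroups, for $p$ prime, and the subgroups $N_t$. If
$N$ is connected, it is the central product of the $\tilde p$-groups $U_{\tilde p}(N)$. For
$t>0$, $N_t$ commutes with every $p$-subgroup of $N$ and with every $N_u$, $u\neq t$.
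\item[$(2)$] If $U_{\tilde p}(N)\neq1$, then $U_{\tilde p}(Z(N))\neq 1$.
\item[$(3)$] If $N$ is a $\tilde p$-group and $D<N$ is a $\tilde p$-subgroup, then
$D<U_{\tilde p}(N_N(D))$.
\item[$(4)$] A nontrivial $\tilde p$-group is not a $\tilde q$-group for $\tilde q\neq\tilde p$.
\end{itemize}
\end{fait}

\begin{fait}\label{FPush}
{\bf \cite[Fact 2.4]{DJ}}
Definable homomorphic images of $\tilde p$-groups are $\tilde p$-groups. If $M$ is solvable and
$f$ is a definable homomorphism on $M$, then $f(U_{\tilde p}(M))=U_{\tilde p}(f(M))$.
\end{fait}

\begin{fait}\label{FAct}
{\bf (\cite[Facts 2.2 and 2.12]{DJ}, after \cite{Fre06,Bur06,Wag01})}
\begin{itemize}
\item[$(1)$] If a definable connected group $M$ normalizes a $\tilde p$-group $A$, then $[M,A]$
is a homogeneous $\tilde p$-group.
\item[$(2)$] If an $(\infty,t)$-group $S$ normalizes a nilpotent group $A$ generated by
$(\infty,u)$-subgroups with $u\leq t$, then $AS$ is nilpotent.
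\item[$(3)$] For $t>0$, an $(\infty,t)$-group centralizes any $p$-unipotent group it normalizes.
\end{itemize}
\end{fait}

\subsection{Solvable groups}

If $\tilde\pi$ is a set of unipotence parameters, a {\em Carter $\tilde\pi$-subgroup} is a
definable connected nilpotent subgroup $Q$ which equals the subgroup generated by the
$U_{\tilde p}(N(Q))$, $\tilde p\in\tilde\pi$.

\begin{fait}\label{FSolv}
{\bf \cite[Lemma 2.11, Facts 2.13, 2.15 and 2.22--2.31]{DJ}}
Let $M$ be connected and solvable.
\begin{itemize}
\item[$(1)$] $M'$ and all the $U_p(M)$ lie in $F\o(M)$. If $0<s=d(M)<\infty$, so does
$\Ur{s}(M)$. If $d(M)\leq0$, then $M$ is abelian.
\item[$(2)$] If $M$ has nontrivial torsion, it contains a nontrivial decent torus or
$p$-unipotent subgroup. If $d(M)<\infty$, then $M'$ is torsion-free.
\item[$(3)$] Carter subgroups of $M$ exist, are conjugate and generous, and map onto every
definable nilpotent quotient of $M$.
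\item[$(4)$] The Sylow $(\infty,r)$-subgroups of $M$ are conjugate. They are the groups
$\Ur{r}(M')Q_r$, with $Q$ a Carter subgroup of $M$.
\item[$(5)$] For each $\tilde\pi$, the Carter $\tilde\pi$-subgroups of $M$ are conjugate.
\end{itemize}
\end{fait}

By $(1)$ and $(3)$, $M=F\o(M)Q$ for any Carter subgroup $Q$, so $M$ is generated by its
subgroups $U_{\tilde p}(M)$. By $(2)$, a homogeneous $(\infty,t)$-group with $t>0$ is
torsion-free.

\begin{fait}\label{FGen}
{\bf (\cite{Jal06}, \cite[Facts 2.14 and 2.21]{DJ})}
In any group $G$, the generous Carter subgroups are $G\o$-conjugate. If $Q$ is one of them, the
elements of $Q$ which lie in no other conjugate of $Q$ form a generic subset of $Q$.
\end{fait}

\subsection{Heavy subgroups}

Throughout this subsection $0<r<\infty$.

\begin{defi}
A definable group is {\em $r$-heavy} if it is solvable and torsion-free and has no nontrivial
$(\infty,t)$-subgroup for $t\leq r$.
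\end{defi}

By Fact \ref{FPush}, this class is closed under definable subgroups, quotients and extensions.
An $r$-heavy group is connected, and is generated by its $(\infty,t)$-subgroups with $t>r$.
With Facts \ref{FNilp}--\ref{FAct} this gives at once:

\begin{lem}\label{LemHeavy}
Let $K$ be $r$-heavy.
\begin{itemize}
\item[$(1)$] $K$ centralizes any $(\infty,r)$-group it normalizes.
\item[$(2)$] If $R$ is definable, connected and solvable with $d(R)\leq r$, then $K\cap R=1$,
and all definable homomorphisms $K\to R$ and $R\to K$ are trivial.
\end{itemize}
\end{lem}

\begin{lem}\label{LemW}
Let $M$ be connected and solvable, and let $W=\prod_{t>r}[M,F_t(M)]$.
\begin{itemize}
\item[$(1)$] $W$ is an $r$-heavy normal subgroup of $M$, contained in $F(M)$, and it is
transitive on the Sylow $(\infty,r)$-subgroups of $M$.
\item[$(2)$] $M$ has a largest $r$-heavy subgroup $O_r(M)$.
\end{itemize}
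\end{lem}
\proof
Each factor of $W$ is normal, and $r$-heavy by Facts \ref{FAct} $(1)$ and \ref{FNilp} $(4)$.
So the same holds for $W$. Let bars denote images modulo $W$. We first show:
\[
\mbox{\em if $S\leq M$ is an $(\infty,t)$-group with $t\geq r$, then
$\overline S\leq F(\overline M)$.}\eqno(*)
\]
Write $F\o(M)=AC$, where $A$ is the product of the $F_u(M)$ with $u\leq t$, and $C$ is the
product of the $F_u(M)$ with $u>t$ and of the $U_p(M)$. By Fact \ref{FAct} $(2)$, $AS$ is
nilpotent. By the definition of $W$ and Fact \ref{FAct} $(3)$, $\overline C$ commutes with
$\overline{AS}$. Hence $\overline{F\o(M)S}$ is nilpotent. It contains $\overline M'$, so it is
normal, and $(*)$ follows.

$(1)$. Let $S$ be a Sylow $(\infty,r)$-subgroup of $M$. By $(*)$ and Fact \ref{FPush},
$\Ur{r}(\overline M)$ is nilpotent. Facts \ref{FAct} $(1)$, \ref{FPush} and \ref{FSolv} $(4)$
now give
\[
[\overline M,\overline S]\leq[\overline M,\Ur{r}(\overline M)]\leq\Ur{r}(\overline M')
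=\overline{\Ur{r}(M')}\leq\overline S .
\]
So $SW$ is normal in $M$, and contains all Sylow $(\infty,r)$-subgroups of $M$. They are
conjugate to $S$ in $SW$, and hence under $W$.

$(2)$. Let $O$ be a normal $r$-heavy subgroup of maximal rank. Passing to $M/O$, we may assume
that $M$ has no nontrivial normal $r$-heavy subgroup, and we must show that it has no
nontrivial $r$-heavy subgroup at all. Now $W=1$. By $(*)$, each $(\infty,t)$-subgroup with
$t>r$ lies in $F_t(M)$, which is central. So any $r$-heavy subgroup is central, hence normal,
hence trivial.
\qed

\begin{lem}\label{LemCompl}
Let $R$ be a definable torsion-free abelian group with $d(R)\leq r$, normalizing an $r$-heavy
group $K$. Then every definable complement of $K$ in $KR$ is $K$-conjugate to $R$.
\end{lem}
\proof
Let $\tilde\pi=\{(\infty,t):t\leq r\}$. A definable complement $R_1$ is definably isomorphic to
$R$, so it is generated by its $(\infty,t)$-subgroups with $t\leq r$. Its normalizer in $KR$ is
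$R_1\times C_K(R_1)$, and any such subgroup of this product projects trivially to $C_K(R_1)$.
So $R_1$ is a Carter $\tilde\pi$-subgroup of $KR$, and Fact \ref{FSolv} $(5)$ applies.
\qed

\subsection{Fields}

\begin{fait}\label{FField}
{\bf (\cite[Chapter 8 and Theorem 9.1]{BN}, \cite[Chapter 3]{Poi87})}
\begin{itemize}
\item[$(1)$] Let a connected abelian group $A$ act definably and nontrivially on an $A$-minimal
abelian group $V$. Then, definably, $V\simeq L_+$ and $A/C_A(V)$ embeds in $L^\times$, for some
interpretable field $L$.
\item[$(2)$] An interpretable division ring is a field. In characteristic $0$, its additive
group has no proper nontrivial definable subgroup.
\end{itemize}
\end{fait}

By a {\em line} we mean a definable group which is definably isomorphic to the additive group
of an interpretable field of characteristic $0$. Results like the next two are well known, and
we include proofs of the precise forms needed.

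\begin{lem}\label{LemBil}
Let $P$ and $R$ be connected, $V$ abelian and torsion-free, and $\beta:P\times R\to V$ a
nontrivial definable map which is a homomorphism in each variable. Then $V$ contains a line.
\end{lem}
\proof
We may assume that $\beta$ vanishes on $P_1\times R$ for each proper definable connected
subgroup $P_1$ of $P$. Let $S$ be the quotient of $P$ by $\{x:\beta(x,R)=0\}$. It is abelian and
torsion-free, so its definable subgroups are connected. By our assumption it has no proper
nontrivial ones. Each map $\beta(\cdot,y):S\to V$ is therefore zero or injective, and the images
generate a finite direct sum of copies of $S$. Composing with a suitable projection, we may
assume $V=S$.

The definable endomorphisms of $S$ form a division ring $K$. Fix $s\neq0$ in $S$. Evaluation at
$s$ is an injective homomorphism $K_+\to S$. The maps $\beta(\cdot,y)$ form a nonzero subgroup
of $K_+$, whose image $\beta(s,R)$ is definable and so equals $S$. Hence every element of $K$
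has the form $\beta(\cdot,y)$. Thus $K$ is interpretable and $K_+\simeq S$, and Fact
\ref{FField} $(2)$ shows that $S$ is a line.
\qed

\begin{lem}\label{LemLine}
Let $B$ be connected, solvable and nonabelian, with $d(B)<\infty$. Then $Z(F(B))$ contains a
line.
\end{lem}
\proof
A line is an $(\infty,t)$-group for some $t>0$, so by Fact \ref{FNilp} $(1)$ it is enough to
find one in $Z(F)$, where $F=F\o(B)$. Let $Z=Z\o(B)$. We have $Z<F$, since otherwise $B$ would
be nilpotent and equal to $Z$. Let $P/Z$ be a $B$-minimal subgroup of $Z\o(F/Z)$. The group
$V=Z\cap B'$ is torsion-free by Fact \ref{FSolv} $(2)$.

If $[P,F]\neq1$, apply Lemma \ref{LemBil} to the commutator map $P\times F\to V$. So assume
$P\leq Z(F)$. As $P>Z$, some $b\in B$ does not centralize $P$. If $B$ centralizes $P/Z$, apply
Lemma \ref{LemBil} to the commutator map $P\times B\to V$.

In the remaining case the abelian group $B/F$ acts nontrivially on $P/Z$, so $P/Z\simeq K_+$
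for some field $K$. The characteristic is $0$, by Fact \ref{FPush} and because $d(B)<\infty$.
The map $x\mapsto[x,b]$ induces a nontrivial definable homomorphism $P/Z\to P$, which is
injective by Fact \ref{FField} $(2)$.
\qed

\section{Locally solvable groups}\label{SectLoc}

Local$\o$ solvability$\o$ passes to definable subgroups. We need three results of Deloro and
Jaligot. The second is their Uniqueness Theorem in prime characteristic.

\begin{fait}\label{FLoc}
{\bf \cite[Lemma 3.4, Theorem 4.1, Fact 3.34, Lemma 4.11]{DJ}}
Let $G$ be locally$\o$ solvable$\o$.
\begin{itemize}
\item[$(1)$] $N\o(A)$ is solvable for every infinite definable solvable subgroup $A$. Hence
$C\o(X)$ is solvable whenever $X$ generates an infinite solvable group.
\item[$(2)$] A nontrivial $p$-unipotent subgroup lies in a unique Sylow $(p,\infty)$-subgroup.
\item[$(3)$] A nongenerous Carter subgroup is torsion-free or of bounded exponent.
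\end{itemize}
\end{fait}

\begin{lem}\label{LemBorel}
Let $B$ be a Borel subgroup of a locally$\o$ solvable$\o$ group $G$. Then $N\o(A)=B$ for every
nontrivial definable connected normal subgroup $A$ of $B$. If $U_{\tilde p}(B)$ is nontrivial
and nilpotent, it is a Sylow $\tilde p$-subgroup of $G$.
\end{lem}
\proof
The first claim follows from Fact \ref{FLoc} $(1)$ and the maximality of $B$. The second
follows from the first and Fact \ref{FNilp} $(3)$.
\qed

The next lemma will allow us to compute with generic types.

\begin{lem}\label{LemElem}
An elementary extension of a locally$\o$ solvable$\o$ group is locally$\o$ solvable$\o$.
\end{lem}
\proof
Suppose that the extension is not. Taking a nonsolvable $N\o(A)$ and its solvable radical, we
find in it definable subgroups $A$ and $R\trianglelefteq H\leq N(A)$ such that $A$ is infinite
and abelian, $H/R$ is infinite, and each nontrivial element of $H/R$ fails to commute with one
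of its conjugates. These are first-order conditions on the parameters, by elimination of
infinite quantifiers. So such subgroups exist in the original group as well. There $H\o$ is
solvable by Fact \ref{FLoc} $(1)$. The last nontrivial derived subgroup of $(H/R)\o$ is then
abelian and normal in $H/R$, a contradiction.
\qed

\section{Local analysis}\label{SectAnal}

In this section and the next, $G$ is a locally$\o$ solvable$\o$ group of finite Morley rank,
and $0<r<\infty$.

\subsection{The main theorem}\label{SectMain}

\begin{theo}\label{TheoTrans}
Let $U$ be a Sylow $(\infty,r)$-subgroup of $G$, and $X$ a subset of $U$ such that $C\o(X)$ is
solvable. Then $O_r(C\o(X))$ is transitive on the Sylow $(\infty,r)$-subgroups of $G$
containing $X$, and the stabilizer of $U$ is $O_r(C\o(U))$.
\end{theo}

Two comments are in order.
\begin{itemize}
\item[$(1)$] Under the hypothesis of \cite[Theorem 4.1]{DJ}, the solvable group $C\o(U_1)$ has no
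nontrivial $(\infty,t)$-subgroup with $t>r$. So $O_r(C\o(U_1))=1$, and we recover that theorem
in characteristic $\infty$.
\item[$(2)$] Transitivity cannot be improved to uniqueness. By \cite{BHMW} there is a field $K$
of characteristic $0$ and rank $2$ with a definable torsion-free subgroup $\Gamma<K^\times$ of
rank $1$. The group $G=\Gamma\times(K_+\rtimes\Gamma)$ is solvable, hence locally$\o$
solvable$\o$. Its subgroup $U=\Gamma\times\Gamma$ is a self-normalizing $(\infty,1)$-group, so
it is a Sylow $(\infty,1)$-subgroup. The central factor $X=\Gamma\times1$ lies in all the
conjugates of $U$, and $O_1(C\o(X))=K_+$ permutes them simply transitively.
\end{itemize}

We first treat the case in which $X$ is an $(\infty,r)$-group.

\begin{prop}\label{PropTrans}
Let $D$ be an $(\infty,r)$-subgroup of $G$, possibly trivial, such that $N\o(D)$ is solvable.
Then any two Sylow $(\infty,r)$-subgroups $U$ and $V$ containing $D$ are conjugate under
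$O_r(C\o(D))$.
\end{prop}
\proof
We use induction on $\rk(G)-\rk(D)$. If $D$ equals $U$ or $V$, then $U=V$. Otherwise, by Fact
\ref{FNilp} $(3)$, the groups
\[
U_1=\Ur{r}(N_U(D))\quad\mbox{and}\quad V_1=\Ur{r}(N_V(D))
\]
both contain $D$ properly. They lie in the solvable group $N=N\o(D)$. Let $S$ be a Sylow
$(\infty,r)$-subgroup of $N$ containing $U_1$. By Lemma \ref{LemW} there is $w\in O_r(N)$ with
$V_1^w\leq S$. By Lemma \ref{LemHeavy} $(1)$, $O_r(N)$ centralizes $D$. Hence
$w\in O_r(C\o(D))$ and $D<V_1^w$.

Let $\Sigma$ be a Sylow $(\infty,r)$-subgroup of $G$ containing $S$. The groups $U_1$ and
$V_1^w$ are nontrivial, so their connected normalizers are solvable and the inductive
hypothesis applies to them. Thus $U$ and $\Sigma$ are conjugate under $O_r(C\o(U_1))$, and
$V^w$ and $\Sigma$ are conjugate under $O_r(C\o(V_1^w))$. These two $r$-heavy groups centralize
$D$, so they lie in $O_r(C\o(D))$.
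\qed

\noindent{\bf Proof of Theorem \ref{TheoTrans}.}
Let $V$ be another Sylow $(\infty,r)$-subgroup containing $X$, and put
\[
T=U\cap V,\qquad D=\Ur{r}(T),\qquad Z=T\cap Z(U)\cap Z(V).
\]
By Fact \ref{FNilp} $(1)$, applied in $U$ and in $V$, the group $Z$ contains all $p$-subgroups
of $T$ and all $T_t$ with $t\neq r$. So $T=DZ$.

Now $U$ and $V$ are Sylow $(\infty,r)$-subgroups of $G_1=C\o(Z)$. The group $N\o_{G_1}(D)$ is
solvable. This follows from Fact \ref{FLoc} $(1)$ if $D\neq1$, while if $D=1$ we have
$X\subseteq Z$ and $G_1\leq C\o(X)$. By Proposition \ref{PropTrans} applied in $G_1$, $U$ and
$V$ are conjugate under $O_r(C\o_{G_1}(D))$. This $r$-heavy group centralizes $DZ\supseteq X$,
so it lies in $O_r(C\o(X))$.

The stabilizer of $U$ in $O_r(C\o(X))$ is $r$-heavy. It centralizes $U$ by Lemma \ref{LemHeavy}
$(1)$, and so lies in $O_r(C\o(U))$. The converse inclusion is clear.
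\qed

This proves Theorem \ref{TheoA} $(2)$.

\subsection{Consequences on Borel subgroups}

A solvable group which contains the center of the Fitting subgroup of a Borel subgroup is
inside that Borel subgroup, up to a heavy normal factor.

\begin{prop}\label{PropFact}
Let $B$ be a Borel subgroup of $G$, and $M$ a definable connected solvable subgroup with
$Z\o(F(B))\leq M\nleq B$. Then $s=d(B)$ satisfies $0<s<\infty$, and for $W=O_s(M)$ the following
hold.
\begin{itemize}
\item[$(1)$] $1\neq W\leq F(M)$ and $M=W\rtimes(M\cap B)$.
\item[$(2)$] $N_W(A)=1$ for every nontrivial definable connected normal subgroup $A$ of $B$.
\item[$(3)$] For some Sylow $(\infty,s)$-subgroup $S$ of $M$, $\Ur{s}(B)$ is the only Sylow
$(\infty,s)$-subgroup of $G$ containing $S$.
\end{itemize}
\end{prop}
\proof
Let $Z=Z\o(F(B))$. If $B$ were abelian we would have $B=Z\leq M$, and so $M=B$. Hence $B$ is
nonabelian, and $s>0$.

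Suppose $U_p(B)\neq1$ for some prime $p$. Then $1\neq U_p(Z)\leq U_p(M)\cap U_p(B)$. By Lemma
\ref{LemBorel} and Fact \ref{FLoc} $(2)$, $U_p(B)$ is the only Sylow $(p,\infty)$-subgroup
containing $U_p(M)$. So $M\leq N\o(U_p(B))=B$, a contradiction. Thus $s<\infty$.

By Lemma \ref{LemBorel}, $U=\Ur{s}(B)$ is a Sylow $(\infty,s)$-subgroup of $G$ and $N\o(U)=B$.
The group $Z_s$ is nontrivial by Fact \ref{FNilp} $(2)$, and it is normal in $B$. So
$C\o(Z_s)\leq B$, and by Theorem \ref{TheoTrans} $U$ is the only Sylow $(\infty,s)$-subgroup
containing $Z_s$. Let $S$ be a Sylow $(\infty,s)$-subgroup of $M$ containing $Z_s$. Then $(3)$
holds, and consequently $N\o(S)\leq N\o(U)=B$.

Let $W_0\leq F(M)$ be the $s$-heavy subgroup of Lemma \ref{LemW} $(1)$. A Frattini argument
gives $M=W_0N\o_M(S)=W_0(M\cap B)$, and $W_0\cap B=1$ by Lemma \ref{LemHeavy} $(2)$. As
$M\nleq B$, we have $W_0\neq1$. As $M/W_0$ embeds in $B$, we have $W=W_0$. This proves $(1)$.

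Finally $N_W(A)$ is torsion-free, hence connected. So it lies in $W\cap N\o(A)=W\cap B=1$.
\qed

\noindent{\bf Proof of Theorem \ref{TheoB}.}
For each $B\in{\cal B}$ we have $Z\o(F(B))\leq M$.

$(1)$. Suppose that distinct $B_1,B_2\in{\cal B}$ contain $M$. Then $Z\o(F(B_1))\leq B_2$, and
Proposition \ref{PropFact} $(1)$ gives $d(B_2)>d(B_1)$. By symmetry $d(B_1)>d(B_2)$, which is
absurd.

$(2)$. Let $B\in{\cal B}$ with $M\nleq B$. Proposition \ref{PropFact} gives the assertions on
$s$ and $W$, and the decomposition of $M$. The group $W$ permutes the members of $\cal B$ not
containing $M$, and $N_W(B)=1$. It remains to prove transitivity.

Let $B_1$ be another such member, and $s_1=d(B_1)$. To see that $s=s_1$, suppose by symmetry
that $s<s_1$. Let $A=\Ur{s_1}(Z\o(F(B_1)))$, a nontrivial normal subgroup of $B_1$ contained in
$M$. Its image in $M/W\simeq M\cap B$ is trivial, so $A\leq W$. The nontrivial group
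$W_1=O_{s_1}(M)$ is $s$-heavy, so it also lies in $W$. Since $W$ is nilpotent and $W_1$ is
generated by $(\infty,t)$-subgroups with $t>s_1$, we get $[W_1,A]=1$. This contradicts
Proposition \ref{PropFact} $(2)$ for $B_1$.

So $s_1=s$. Let $S$ and $S_1$ be given by Proposition \ref{PropFact} $(3)$ for $B$ and $B_1$. By
Lemma \ref{LemW}, $S_1=S^w$ for some $w\in W$. Then $\Ur{s}(B_1)=\Ur{s}(B)^w$, and taking
connected normalizers gives $B_1=B^w$.

$(3)$. Proposition \ref{PropFact}, applied to $B$ and $B_0$, gives
$B_0=W_0\rtimes(B_0\cap B)$ with $W_0=O_s(B_0)\leq F(B_0)$. The group $H(X)$ lies in
$F(B_0)\cap B$, so it is generated by $p$-subgroups and $(\infty,t)$-subgroups with $t\leq s$.
By Fact \ref{FNilp} $(1)$ in $F(B_0)$, it commutes with $W_0$. Hence $W_0\leq M\leq B_0$, and
$W_0=W$. Lemma \ref{LemBorel} gives $B_0=N\o(W)$.

$(4)$. We saw in the proof of Proposition \ref{PropFact} that $B$ is nonabelian, and
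$d(B)<\infty$. Let $A$ be the subgroup generated by the lines of $Z(F(B))$. It is definable,
connected, abelian and normal in $B$, and it is nontrivial by Lemma \ref{LemLine}. It lies in
$M$, so it normalizes $W$. Let $V$ be an $A$-minimal subgroup of $Z(W)$. By Proposition
\ref{PropFact} $(2)$, $A$ acts nontrivially on $V$. So $V\simeq L_+$ and $A/C_A(V)$ embeds in
$L^\times$ for some field $L$, of characteristic $0$ since $W$ is torsion-free. Some line
$K_+\leq A$ acts nontrivially on $V$. By Fact \ref{FField} $(2)$ it acts faithfully, and so it
embeds in $L^\times$.
\qed

\subsection{Consequences on Fitting subgroups}

Taking for $X$ the intersection of two Fitting subgroups, we obtain from Theorem \ref{TheoB} a
description of every pair for which this intersection is infinite.

\begin{cor}
Let $B_1\neq B_2$ be Borel subgroups of $G$ with $d(B_1)\geq d(B_2)=s$. Suppose that
$X=F(B_1)\cap F(B_2)$ is infinite, or just that $C\o(X)$ is solvable. Then $0<s<\infty$, and
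for $W=O_s(C\o(X))$ exactly one of the following holds.
\begin{itemize}
\item[$(1)$] $B_1=B_2^w$ for a unique $w\in W$.
\item[$(2)$] $d(B_1)>s$ and $B_1=W\rtimes(B_1\cap B_2)$.
\end{itemize}
\end{cor}

Theorem \ref{TheoB} $(1)$ and $(4)$ also give Jaligot's Lemma under an assumption implied by
tameness. Note that a copy of $K_+$ in $L^\times$ is torsion-free, and hence is a proper
subgroup.

\begin{cor}
Suppose that $G$ interprets no fields $K$ and $L$ of characteristic $0$ with $K_+$ definably
embedded in $L^\times$.
\begin{itemize}
\item[$(1)$] If $B$ is a Borel subgroup and $X\subseteq F(B)$ has a solvable connected
centralizer, then $B$ is the only Borel subgroup whose Fitting subgroup contains $X$. Moreover
$C\o(X)\leq B$ and $N(X)\leq N(B)$.
\item[$(2)$] If $B_1\neq B_2$ are Borel subgroups, then $F(B_1)\cap F(B_2)$ is finite and
$(B_1\cap B_2)\o$ is abelian.
\end{itemize}
\end{cor}

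For the last assertion, note that the derived subgroup of $(B_1\cap B_2)\o$ is connected and
lies in both Fitting subgroups.

\subsection{Consequences on Carter subgroups}

\begin{lem}\label{LemCarter}\
\begin{itemize}
\item[$(1)$] If $Q$ is a Carter subgroup of $G$ with $Q_r\neq1$, then $Q_r$ lies in a unique
Sylow $(\infty,r)$-subgroup $U$ of $G$. In particular $N(Q)\leq N(U)$.
\item[$(2)$] Let $U$ be a nontrivial Sylow $(\infty,r)$-subgroup of $G$, and $Q$ a Carter
subgroup of $N\o(U)$ with $Q_r\neq1$. Then $Q$ is a Carter subgroup of $G$.
\item[$(3)$] Two Carter subgroups of $G$ with a common nontrivial $(\infty,r)$-subgroup are
$G\o$-conjugate.
\end{itemize}
\end{lem}
\proof
$(1)$. Put $D_0=Q_r$, $N_i=N\o(D_i)$ and $D_{i+1}=F_r(N_i)$. Then $D_i\leq D_{i+1}$ and
$N_i\leq N_{i+1}$, and $Q$ is a Carter subgroup of each of the solvable groups $N_i$. The Sylow
$(\infty,r)$-subgroup $\Ur{r}(N_i')Q_r$ of $N_i$ lies in $N_i'D_i\leq F(N_i)$. So it equals
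$D_{i+1}$, and it is the only one. For large $i$ we have $D_{i+1}=D_i$, and then $U=D_i$ is a
Sylow $(\infty,r)$-subgroup of $G$ by Fact \ref{FNilp} $(3)$. Now $C\o(Q_r)\leq N_0\leq N(U)$,
so Theorem \ref{TheoTrans} gives uniqueness.

$(2)$. We have $Q_r\leq U$ by Fact \ref{FAct} $(2)$. This time put $D_0=Q_r$, $N_i=N\o(D_i)$ and
$D_{i+1}=\Ur{r}(N_U(D_i))$. The groups $D_i$ are normalized by $Q$, and they increase up to $U$.

We claim that $D_{i+1}$ is a Sylow $(\infty,r)$-subgroup of $N_i$. Let $S$ be one containing it.
By Theorem \ref{TheoTrans}, $S^c\leq U$ for some $c\in C\o(D_i)$. Then $S^c\leq D_{i+1}$, and
comparing ranks gives $S=D_{i+1}$.

Next, $Q$ is a Carter subgroup of $P=D_{i+1}Q$, because $P\leq N\o(U)$. As $P\leq N_i$, Fact
\ref{FSolv} $(4)$ gives
\[
D_{i+1}\leq\Ur{r}(P')Q_r\leq N_i'D_i\leq F(N_i).
\]
Hence $D_{i+1}=F_r(N_i)$ and $N_i\leq N_{i+1}$. It follows that $N\o(Q)\leq N_0\leq N\o(U)$,
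and so $N\o(Q)=Q$.

$(3)$. By Theorem \ref{TheoTrans}, the two Sylow subgroups given by $(1)$ are $G\o$-conjugate.
We may assume that they are equal to the same $U$. Both groups are then Carter subgroups of the
solvable group $N\o(U)$.
\qed

\section{Conjugacy and torsion}\label{SectConj}

\subsection{Genericity}

A Carter subgroup fails to be generous when its generic elements lie in too many conjugates.
Theorem \ref{TheoTrans} bounds this excess by the rank of a heavy group, and multiplying by
that heavy group makes up for the loss.

\begin{prop}\label{PropGen}
Suppose that $G$ is infinite and connected, and work in a saturated and homogeneous model. Let
$Q$ be a torsion-free Carter subgroup. Then there is an integer $r>0$ such that, for each $g$
generic in $G$ over the parameters of $Q$,
\[
H(g)=R\times K,
\]
where $R$ is a definable subgroup of a conjugate of $Q$, $d(R)=r$, and $K$ is $r$-heavy.
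\end{prop}
\proof
Name the parameters of $Q$. The generic type of $G$ is unique, so it suffices to find one
generic $g$ with this property.

Let $x$ be generic in $Q$. The group $H(x)$ is abelian, torsion-free and nontrivial. Put
$r=d(H(x))$. Then $Q_r\neq1$, and we let $U$ be given by Lemma \ref{LemCarter} $(1)$. For each
conjugate $y$ of $x$ put
\[
D(y)=\Ur{r}(H(y)),\qquad O(y)=O_r(C\o(D(y))),\qquad W(y)=C_{O(y)}(y).
\]
Let ${\cal V}(y)$ be the set of conjugates of $U$ which contain $D(y)$ and are normalized by
$y$. These objects are invariant under the automorphisms fixing $y$, so the three groups are
definable over $y$.

\medskip\noindent
{\em Step 1: ${\cal V}(y)$ is a single orbit under $W(y)$.}
We may take $y=x$, so that $U\in{\cal V}(x)$. Clearly $W(x)$ preserves ${\cal V}(x)$. Write
$R=H(x)$, $O=O(x)$ and $O_0=N_O(U)$. The group $R$ lies in $C\o(D(x))$, so it normalizes $O$,
and $R\cap O=1$.

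Let $V\in{\cal V}(x)$. By Theorem \ref{TheoTrans}, $V=U^c$ for some $c\in O$. Since $R$
normalizes both $U$ and $V$, we have $R^{c^{-1}}\leq N(U)\cap OR=O_0R$. So $R^{c^{-1}}$ is a
complement of $O_0$ in $O_0R$. By Lemma \ref{LemCompl}, $R^{c^{-1}}=R^a$ for some $a\in O_0$.
Then $ac\in N_O(R)=C_O(R)=W(x)$, and $V=U^{ac}$.

\medskip\noindent
{\em Step 2: if $h$ is generic in $G$ over $x$ and $y=x^h$, then
$\rk(y)\geq\rk(G)-\rk(W(y))$.}
Let $q$ and $u$ be the cosets $N(Q)h$ and $N(U)h$, which code $Q^h$ and $U^h$. We have
$\rk(q)=\rk(G)-\rk(Q)$, and $y$ is generic in $Q^h$ over $q$. So $\rk(y,q)=\rk(G)$.

The conjugates of $Q$ contained in $N\o(U)$ are Carter subgroups of this solvable group. By
Facts \ref{FSolv} $(3)$ and \ref{FGen}, $Q$ is the only one of them containing $x$. Hence $q$ is
definable over $(y,u)$. Since $U^h\in{\cal V}(y)$, Step 1 gives
\[
\rk(q/y)\leq\rk(u/y)\leq\rk(W(y)).
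\]
The claim follows by additivity of the rank.

\medskip\noindent
{\em Step 3: conclusion.}
With $y$ as in Step 2, let $w$ be generic in $W(y)$ over $y$, and put $g=yw$. The groups $H(y)$
and $H(w)$ commute, $d(H(y))=r$, and $H(w)$ is $r$-heavy. So $H(g)\leq H(y)\times H(w)$, and
$H(g)$ projects onto both factors.

Let $R$ be the subgroup generated by the $\Ur{t}(H(g))$ with $t\leq r$. By Fact \ref{FPush}, $R$
projects onto $H(y)$ and projects trivially to $H(w)$. So $R=H(y)$. It follows that
$H(g)=H(y)\times H(w)$, and that $H(w)=O_r(H(g))$. Both factors are thus invariant under the
automorphisms fixing $g$, and hence $y$ and $w$ are definable over $g$. By Step 2,
\[
\rk(g)=\rk(y,w)=\rk(y)+\rk(W(y))\geq\rk(G).
\]
So $g$ is generic.
\qed

\subsection{Conjugacy theorems}

\begin{theo}\label{TheoCarter}
Let $Q_1$ and $Q_2$ be Carter subgroups of $G$, each of which is generous or of unbounded
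exponent. Then they are $G\o$-conjugate.
\end{theo}
\proof
We may assume that $G$ is infinite and connected. The hypotheses on $Q_1$ and $Q_2$ persist in
elementary extensions, and conjugacy descends from them. By Lemma \ref{LemElem} we may
therefore work in a saturated and homogeneous model.

If both subgroups are generous, Fact \ref{FGen} applies. So assume that $Q_1$ is not generous.
It is then torsion-free by Fact \ref{FLoc} $(3)$. Let $g$ be generic in $G$ over the parameters
of both subgroups, and write $H(g)=R_1\times K_1$ with $d(R_1)=r_1$ as in Proposition
\ref{PropGen}. The group $D=\Ur{r_1}(R_1)$ is nontrivial and lies in a conjugate of $Q_1$.

If $Q_2$ is generous, then $H(g)$, and hence $D$, lies in a conjugate of $Q_2$. Otherwise $Q_2$
is torsion-free too, and Proposition \ref{PropGen} gives a second decomposition
$H(g)=R_2\times K_2$ with $d(R_2)=r_2$. By symmetry we may assume $r_1\leq r_2$. Then $D$
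projects trivially to $K_2$, so $D\leq R_2$, and again $D$ lies in a conjugate of $Q_2$. In both
cases Lemma \ref{LemCarter} $(3)$ concludes.
\qed

\begin{theo}\label{TheoSylow}
Let $U$ be a nontrivial Sylow $(\infty,r)$-subgroup of $G$, and $N=N\o(U)$. Then one of the
following holds.
\begin{itemize}
\item[$(1)$] $N$ contains a Carter subgroup $Q$ of $G$ with $Q_r\neq1$.
\item[$(2)$] $N$ is a Borel subgroup and $U=[N,U]$. In particular $U$ is homogeneous and
torsion-free, and lies in $N'$.
\end{itemize}
The Sylow $(\infty,r)$-subgroups satisfying $(1)$ are $G\o$-conjugate.
\end{theo}
\proof
Let $Q$ be a Carter subgroup of $N$. If $Q_r\neq1$, then $(1)$ holds by Lemma \ref{LemCarter}
$(2)$.

Suppose $Q_r=1$. The group $QU/[N,U]$ is nilpotent, because the image of $U$ in it is central.
By Fact \ref{FSolv} $(3)$ it is the image of $Q$. By Fact \ref{FPush} it then has no nontrivial
$(\infty,r)$-subgroup, so $U=[N,U]$. Fact \ref{FAct} $(1)$ gives homogeneity. If $B$ is a Borel
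subgroup containing $N$, then $U\leq B'\leq F(B)$. So $U=F_r(B)$ by maximality of $U$, and
$B=N$. This is $(2)$.

In case $(1)$, $Q$ has unbounded exponent. Also $Q_r\leq U$ by Fact \ref{FAct} $(2)$, and $U$ is
the only Sylow $(\infty,r)$-subgroup containing $Q_r$ by Lemma \ref{LemCarter} $(1)$. The last
assertion therefore follows from Theorem \ref{TheoCarter}.
\qed

Theorems \ref{TheoCarter} and \ref{TheoSylow} contain Theorem \ref{TheoC}.

\subsection{Torsion}

It remains to deal with finite sets whose connected centralizers are not solvable.

\bigskip
\noindent{\bf Proof of Theorem \ref{TheoA} $(1)$.}
By Theorem \ref{TheoTrans} we may assume that $G_1=C\o(X)$ is not solvable. Then $X$ generates
a nontrivial finite group, by Fact \ref{FLoc} $(1)$. By Fact \ref{FNilp} $(1)$, this finite
group is central in each Sylow $(\infty,r)$-subgroup containing it. All these subgroups are
therefore Sylow $(\infty,r)$-subgroups of $G_1$, and none of them is torsion-free. By Theorem
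\ref{TheoSylow} applied in $G_1$, they are conjugate in $G_1$.
\qed

The inclusion $N(U_1)\leq N(U)$ of \cite[Theorem 4.1]{DJ} now becomes an unconditional statement
on the control of fusion.

\begin{cor}
Let $U$ be a Sylow $(\infty,r)$-subgroup of $G$, and $X$ a subset of $U$ containing a
nontrivial element. If $g\in G$ and $X^g\subseteq U$, then $g\in C\o(X)N(U)$.
\end{cor}
\proof
By Theorem \ref{TheoA}, $U^{g^{-1}}=U^c$ for some $c\in C\o(X)$, and then $cg\in N(U)$.
\qed

We end with the case of prime characteristic. Fact \ref{FLoc} $(2)$ covers infinite
intersections, and the following adds the finite ones.

\begin{prop}\label{PropP}
Let $U$ and $V$ be Sylow $(p,\infty)$-subgroups of $G$, let $X\subseteq U\cap V$ contain a
nontrivial element, and let $G_1=C\o(X)$. If $G_1$ is solvable, then $U=V$. In general $U$ and
$V$ are $G_1$-conjugate, unless possibly $G_1$ has a nongenerous Carter subgroup of bounded
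exponent.
\end{prop}
\proof
The group $U_1=C\o_U(X)$ contains $Z\o(U)$, so it is nontrivial. By Fact \ref{FLoc} $(2)$, $U$
is the only Sylow $(p,\infty)$-subgroup of $G$ containing it, and so $U_1$ is a Sylow
$(p,\infty)$-subgroup of $G_1$. If $G_1$ is solvable, then $U_1=U_p(G_1)=C\o_V(X)$, and $U=V$.

In general, the solvable group $B_1=N\o_{G_1}(U_1)$ normalizes $U$, and $U_p(B_1)=U_1$. Let $Q$
be a Carter subgroup of $B_1$, and $T$ its maximal decent torus. We check that $C_U(T)$ is
connected. The $p$-torsion of $T$ centralizes $U$ \cite[Fact 2.24]{DJ}. By the descending chain
condition, $C_U(T)=C_U(T_0)$ for some finite $T_0\leq T$ of order prime to $p$. This centralizer
is connected by \cite[Fact 2.9]{DJ}, applied one prime at a time.

Since $C_U(T)$ contains $X$, it is infinite. So $P=Z\o(C_U(T))$ is a nontrivial subgroup of
$U_1$, normalized by $Q$. Every factor of $Q$ in Fact \ref{FNilp} $(1)$ centralizes $P$. This is
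clear for $T$, and for $U_p(Q)\leq C_U(T)$. It holds for $U_q(Q)$ with $q\neq p$, because both
groups lie in $F(B_1)$. It holds for $Q_t$ with $t>0$, by Fact \ref{FAct} $(3)$. Hence
$P\leq N\o_{B_1}(Q)=Q$, and $1\neq U_p(Q)\leq U$.

By Fact \ref{FLoc} $(2)$, $N\o_{G_1}(Q)$ normalizes $U$, and hence $U_1$. So $Q$ is a Carter
subgroup of $G_1$. In the same way we obtain a Carter subgroup $\tilde Q$ of $G_1$ with
$1\neq U_p(\tilde Q)\leq V$. Outside the excluded case, both are generous in $G_1$ by Fact
\ref{FLoc} $(3)$. By Fact \ref{FGen}, $\tilde Q=Q^g$ for some $g\in G_1$, and Fact \ref{FLoc}
$(2)$ gives $V=U^g$.
\qed

\end{document}
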